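\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Nef cones and K\"ahler classes of elliptic surfaces]{Nef cones and K\"ahler classes of elliptic surfaces without a section}
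\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the nef cone of every projective Tate--Shafarevich twist of a very general Weierstrass surface over $\bP^1$ with $\chi(\cO)=n\geq 4$. Such a twist contains a negative curve only if it has a section or a bisection. As an application, we determine which cohomology classes on the four-manifold $E(n)$ are K\"ahler for some complex structure. For $n=3$ we solve both problems except for two numerical types. The main difficulty is that nothing bounds the degree of a negative curve in advance. We overcome it by gluing K3 surfaces over twisted curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simply connected elliptic surfaces $E(n)$ are basic examples both in algebraic geometry and in four-dimensional topology. For a very general one with a section, positivity of divisors is easy to describe: if $n\ge2$, the section and the fiber generate the Picard group and span the cone of curves. Special surfaces with a section have richer cones; see for instance \cite{LLL26}.

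Much less is known once the section is removed. A very general projective surface of this kind still has Picard number two, but there is no evident second extremal curve. For K3 surfaces the question is settled by Riemann--Roch and adjunction. For $n\geq 3$ the canonical class is positive on every multisection, so neither adjunction nor the cone theorem bounds the degree of a negative curve. As in Nagata's problem on plane curves, infinitely many classes have to be excluded at once. The closest earlier result is due to de Jong and Friedman \cite{dJF11}. For a generic surface they computed the direct image of a line bundle of minimal positive fiber degree, which decides effectivity in that degree. Here we determine the nef cone, which involves curves of all degrees.

\subsection*{Nef cones}
By an \emph{elliptic surface of height $n\ge 2$} we mean a compact complex surface $X$ with $\chi(\cO_X)=n$, together with a relatively minimal genus one fibration $f\colon X\to\bP^1$ without multiple fibers. We write $F$ for the class of a fiber.

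\begin{defn}\label{def:type}
A \emph{pair of type $(n,d,h)$} consists of an elliptic surface $X$ of height $n$ with irreducible fibers and a line bundle $H$ such that $\bZ H+\bZ F$ is primitive in $H^2(X,\bZ)$ and
\[
H\cdot F=d>0,\qquad H^2\equiv h \pmod{2d}.
\]
\end{defn}

Riemann--Roch forces $h\equiv nd \pmod 2$, so there are $d$ possible residues $h$ for given $n$ and $d$. For $n\geq 3$ set
\[
\tau(n,d,h)=
\begin{cases}
n & \text{if } d=1,\\
1/2 & \text{if } d=2 \text{ and } h\equiv 2 \pmod 4,\\
1/9 & \text{if } n=d=3 \text{ and } h\equiv 5\pmod 6,\\
0 & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:nef}
Let $J$ be a very general Weierstrass surface of height $n\geq 3$, and let $X$ be any projective elliptic surface with Jacobian $J$. Then $\Pic X=\bZ H\oplus\bZ F$ for some $H$ with $H\cdot F>0$. Assume that the type $(n,d,h)$ of $(X,H)$ is neither $(3,5,7)$ nor $(3,5,9)$. Then a class $L\in\Pic(X)_\bR$ is ample if and only if
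\[
L\cdot F>0\qquad\text{and}\qquad L^2>\tau(n,d,h)\,(L\cdot F)^2 .
\]
In particular, if $n\geq4$ and $d\geq 3$, then $X$ contains no curve of negative self-intersection.
\end{theorem}

The three nonzero values of $\tau$ come from a section of square $-n$, a bisection of square $-2$ and a trisection of square $-1$. The theorem is complete for $n\ge4$. For $n=3$ our method does not decide the two excluded types; see Remark \ref{rem:open}.

Every type occurs among the twists of $J$ (see \S\ref{sec:twists}), so we obtain polarizations with arbitrary numerical invariants.

\begin{corollary}
Let $n\geq 4$, $d\geq 3$ and $h>0$ be integers with $h\equiv nd\pmod 2$. Then some elliptic surface of height $n$ carries an ample line bundle $H$ with $H\cdot F=d$ and $H^2=h$.
\end{corollary}

\subsection*{K\"ahler classes on $E(n)$}
All elliptic surfaces of height $n$ have the same underlying oriented four-manifold $E(n)$. For $n\geq 3$, a symplectic class $\omega\in H^2(E(n),\bR)$ satisfies $\omega^2>0$ and $\omega\cdot F\neq0$. The converse is a case of a problem of Li \cite{Li08}. It was proved up to closure by Hamilton \cite{Ham14}, and the symplectic cone was determined by Dorfmeister and Li \cite{DL25}. The gap between symplectic and K\"ahler classes on four-manifolds was studied in \cite{Dra99,LU06,CP12}, but to our knowledge the set of K\"ahler classes on $E(n)$ was not known for any $n\geq3$.

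Let $\omega\cdot F\neq 0$. If the plane $\bR\omega+\bR F$ is defined over $\bQ$, its integral classes form a lattice $\bZ H+\bZ F$ with $H\cdot F>0$. This lattice has a type $(n,d,h)$ as above, and we put $\tau(\omega)=\tau(n,d,h)$. If the plane is not defined over $\bQ$, we put $\tau(\omega)=0$.

\begin{theorem}\label{thm:kahler}
Let $n\geq 3$ and $\omega\in H^2(E(n),\bR)$. If $n=3$, assume that $\bR\omega+\bR F$ is not a rational plane of type $(3,5,7)$ or $(3,5,9)$. Then $\omega$ is a K\"ahler class for some complex structure on the oriented manifold $E(n)$ if and only if
\[
\omega\cdot F\neq 0\qquad\text{and}\qquad \omega^2>\tau(\omega)\,(\omega\cdot F)^2 .
\]
\end{theorem}

Thus for $n\geq4$ the K\"ahler classes are obtained from the $(12n-2)$-dimensional cone $\{\omega^2>0,\ \omega\cdot F\neq0\}$ by removing a locally finite union of two-dimensional sectors.

\subsection*{The method}
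Nefness passes from a special fiber to a very general one, a principle exploited by Nagata \cite{Nag59} and Biran \cite{Bir99}. We apply it to an algebraic version of the fiber sum, whose symplectic version is used in \cite{DL25}. A degeneration argument also appears in \cite{dJF11}, and we rely on the monodromy theorem of that paper.

Rational elliptic surfaces have too many negative curves to serve as summands, so we use K3 surfaces. Gluing them along smooth fibers produces only even heights. To reach odd heights we regard a K3 surface with a fiber of type $I_0^*$ as a fibration of height $3/2$ over an orbifold line, and we glue over a twisted node. Fibrations over twisted curves were introduced by Abramovich and Vistoli \cite{AV00,AV02}, and were applied to elliptic surfaces without a section in \cite{IZ25}.

\subsection*{Outline of the paper}
Section \ref{sec:twists} recalls Tate--Shafarevich twists and reduces Theorem \ref{thm:nef} to finding one example of each type. Section \ref{sec:gluing} proves the gluing theorem. In Section \ref{sec:nef} we construct the examples and prove Theorem \ref{thm:nef}, and in Section \ref{sec:kahler} we deduce Theorem \ref{thm:kahler}.

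\begin{itemize}
\item The ground field is $\bC$.
\item A property holds \emph{very generally} if, locally, it holds outside a countable union of proper closed analytic subsets.
\item An elliptic surface of height $n$ is simply connected and K\"ahler, the class $F$ is primitive, and $K_X=(n-2)F$; see \cite{FM94,Miy74}. We use these facts freely.
\item We write $A=\bC[\![\varpi]\!]$. An algebraic closure of its fraction field is abstractly isomorphic to $\bC$, so geometric generic fibers over $A$ may be regarded as complex varieties or stacks.
\end{itemize}

The following notation is used throughout.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$U$, $\widetilde U$ & the space of equations of smooth Weierstrass surfaces of height $n$, and its universal cover\\ \hline
$J_u$, $\sigma$ & the Weierstrass surface at $u\in\widetilde U$, and the class of its section\\ \hline
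$\Lambda$ & the orthogonal complement of $\sigma$ and $F$ in $H^2(J_u,\bZ)$\\ \hline
$X_{u,\alpha}$ & the twist of $J_u$ on which $\sigma+\alpha$ has type $(1,1)$, for $\alpha\in\Lambda_\bR$\\ \hline
$N_t$ & the class in $\bR H+\bR F$ with $N_t\cdot F=1$ and $N_t^2=t$\\ \hline
\end{tabular}
\end{center}

\section{Tate--Shafarevich twists of Weierstrass surfaces}\label{sec:twists}

In this section we collect the facts on periods and monodromy that we need. General references are \cite{Kod63}, \cite[Chapter I]{FM94} and \cite{dJF11}.

Fix $n\geq2$. Let $U\subset H^0(\bP^1,\cO(4n)\oplus\cO(6n))$ be the nonempty Zariski open set of coefficients $(g_2,g_3)$ whose Weierstrass surface is smooth. Over $\widetilde U$ we have a constant decomposition
\[
H^2(J_u,\bZ)=\bZ\sigma\oplus\bZ F\oplus\Lambda ,
\]
where $\sigma^2=-n$ and $\Lambda$ is even unimodular of signature $(2n-2,10n-2)$.

\begin{theorem}[{\cite[\S4]{dJF11}}]\label{thm:monodromy}
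The monodromy group $\Gamma\subseteq O(\Lambda)$ of the family over $U$ contains every isometry that preserves the orientation of maximal positive definite subspaces of $\Lambda_\bR$.
\end{theorem}

\begin{corollary}\label{cor:orbits}
The group $\Gamma$ acts irreducibly on $\Lambda_\bR$. It acts transitively on the elements $v\in\Lambda/d\Lambda$ of order $d$ with a given value of $v^2$ modulo $2d$.
\end{corollary}

\begin{proof}
The first claim holds because $\Gamma$ has finite index in $O(\Lambda)$. For the second, lift $v$ to a primitive vector, say of square $2a$, and fix a hyperbolic plane in $\Lambda$ with standard basis $w_1,w_2$. The group $\Gamma$ contains the Eichler transvections, so by Eichler's criterion \cite[Proposition 3.3]{GHS09} it moves the lift to $w_1+aw_2$. The class of this vector in $\Lambda/d\Lambda$ depends only on $a$ modulo $d$.
\end{proof}

Let $f\colon J\to\bP^1$ be a smooth Weierstrass surface, and let $G\subseteq J$ be the smooth locus of $f$. It is a group scheme acting on $J$, and $\Lie G\simeq R^1f_*\cO_J$. A class
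\[
\eta\in H^1(\bP^1,\Lie G)=H^2(J,\cO_J)
\]
is represented by a cocycle of vertical vector fields. Regluing $J$ by their flows gives the \emph{twist} $J^\eta$. By Kodaira's theory, every elliptic surface with Jacobian $J$ is some $J^\eta$, and $J^\eta$ depends up to isomorphism only on $\eta$ modulo the image of $\Lambda$.

The twists form a holomorphic family over the vector space $H^2(J,\cO_J)$, which identifies $H^2(J^\eta,\bZ)$ with $H^2(J,\bZ)$. Translations act trivially on $R^1f_*\cO$, so also $H^2(J^\eta,\cO)=H^2(J,\cO)$. We write $\omega^{0,2}$ for the image of a cohomology class $\omega$ in $H^2(J,\cO)$, computed on the untwisted surface.

\begin{lemma}\label{lem:periods}
For a suitable choice of sign in $\Lie G\simeq R^1f_*\cO_J$, the image of $\omega$ in $H^2(J^\eta,\cO)$ is $\omega^{0,2}-(\omega\cdot F)\eta$.
\end{lemma}

\begin{proof}
For complex classes orthogonal to $F$, the image is computed by the map $H^1(R^1f_*\bC)\to H^1(R^1f_*\cO)$. This map is surjective and does not depend on $\eta$. To differentiate the image of $\omega$ at a point $\eta_0$, we may therefore subtract such a class and assume that the image vanishes at $\eta_0$. Up to sign, the derivative in a direction $\xi$ is then the contraction of $\omega$ with the Kodaira--Spencer class, that is, with the cocycle of vertical vector fields representing $\xi$. Contraction with a class of fiber degree one is the isomorphism $\Lie G\simeq R^1f_*\cO$. Hence the derivative is $-(\omega\cdot F)\xi$ for the appropriate sign.
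\end{proof}

For $u\in\widetilde U$ and $\alpha\in\Lambda_\bR$, let $X_{u,\alpha}$ be the twist of $J_u$ by $\alpha^{0,2}$.

\begin{lemma}\label{lem:picard}
Fix $\alpha\in\Lambda_\bR$. For very general $u$, the group $\Pic X_{u,\alpha}$ consists of the integral classes in $\bR(\sigma+\alpha)+\bR F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:periods}, an integral class $m\sigma+jF+v$ with $v\in\Lambda$ has type $(1,1)$ on $X_{u,\alpha}$ exactly when $(v-m\alpha)^{0,2}=0$ on $J_u$. The vectors $x\in\Lambda_\bR$ with $x^{0,2}=0$ for all $u$ form a $\Gamma$-invariant subspace. It is proper because $p_g>0$, so it is zero. Thus each of the countably many $(m,v)$ with $v\neq m\alpha$ defines a proper analytic subset of $\widetilde U$.
\end{proof}

By Lemma \ref{lem:periods}, a twist of $J_u$ carrying a line bundle of positive fiber degree is of the form $X_{u,v/d}$, where $v\in\Lambda$ has order $d$ modulo $d\Lambda$. The class $H=d\sigma+v$ makes it a pair of type $(n,d,v^2-nd^2)$. Taking $v=w_1+aw_2$ shows that every type occurs. Conversely, every pair arises in this way, up to adding a multiple of $F$ to $H$.

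\begin{prop}\label{prop:one}
Suppose that $N_t$ is nef on one pair of type $(n,d,h)$. Then for very general $u$, it is nef on every twist $X_{u,v/d}$ of that type.
\end{prop}

\begin{proof}
Write the given surface as $X_{u_0,v_0/d}$, with $H\equiv d\sigma+v_0$ modulo $F$. Locally on $\widetilde U$, the surfaces $X_{u,v_0/d}$ form a holomorphic family on which $H$ and $F$ remain of type $(1,1)$. It is locally projective, since $H+kF$ is ample for $k\gg0$. The locus where $N_t$ is not nef is the union of the images of those components of the relative Hilbert scheme of curves on which $N_t$ has negative degree. These images are countably many closed analytic subsets. Since $u_0$ lies in none of them and $\widetilde U$ is connected, $N_t$ is nef on $X_{u,v_0/d}$ for very general $u$.

Applying deck transformations, we get the same conclusion for every $v\in\Gamma v_0$. The surface $X_{u,v/d}$ depends only on $v$ modulo $d\Lambda$. For very general $u$ its Picard group is $\bZ H\oplus\bZ F$, so the class $N_t$ is intrinsic to it. Corollary \ref{cor:orbits} now gives the result for all $v$ of the given type.
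\end{proof}

\section{Gluing genus one fibrations over twisted curves}\label{sec:gluing}

The goal of this section is to show that nefness of the isotropic class $N_0$ is preserved by fiber sums, including sums over an orbifold point.

\begin{defn}\label{def:block}
Let $r\in\{1,2\}$, and let $\cC$ be the $r$-th root stack of $\bP^1$ at a point $p$. An \emph{$r$-block of degree $d$} consists of a flat proper representable morphism $f\colon\cX\to\cC$, whose geometric fibers are integral curves of arithmetic genus one, and a line bundle $H$ of fiber degree $d>0$, subject to the following conditions.
\begin{enumerate}
\item The geometric fiber $E$ over $p$ is smooth. The line bundle $\lambda=f_*\omega_{\cX/\cC}$ has positive degree, called the \emph{height} of the block.
\item The restriction of $H$ to the generic fiber is not divisible by any integer $\ell>1$ in the Picard group.
\item The class $N_0=\frac1d H-\frac{H^2}{2d^2}F$ is nef, where $F$ is a general fiber.
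\item If $r=2$, then $\mu_2$ acts on $E$ with four fixed points. It acts nontrivially on the fiber of $H$ at none of them if $d$ is even, and at exactly one of them if $d$ is odd.
\end{enumerate}
\end{defn}

For an elliptic surface with irreducible fibers, the Picard group of the generic fiber is $\Pic(X)/\bZ F$. Condition (2) is then the primitivity condition of Definition \ref{def:type}. So a pair on which $N_0$ is nef becomes a $1$-block once a smooth fiber is chosen.

\begin{theorem}[Gluing]\label{thm:gluing}
Let $(\cX_1,H_1)$ and $(\cX_2,H_2)$ be $r$-blocks of degree $d$, of heights $n_1$ and $n_2$ with $n_1+n_2\ge2$. Then there is a pair of type $(n_1+n_2,\,d,\,H_1^2+H_2^2)$ on which $N_0$ is nef.
\end{theorem}

The proof rests on the fact that a fibration with a line bundle of degree $d$ differs from its Weierstrass model by an \'etale torsor, and such torsors deform freely.

We use two kinds of families $\cC\to\Spec A$. The first is the constant family with fiber a curve as in Definition \ref{def:block}. The second is a smoothing of the twisted curve obtained by joining two such curves at their marked points \cite{AV02}. It has local model $[\Spec(A[x,y]/(xy-\varpi))/\mu_r]$ at the node, and its geometric generic fiber is $\bP^1$.

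\begin{lemma}\label{lem:deform}
Let $\cC\to\Spec A$ be one of these families. Let $(\cX_0,H_0)\to\cC_0$ be a flat family of curves with a line bundle, whose restriction to each component of $\cC_0$ is a block of degree $d$. Let $(\lambda_0,g_2,g_3)$ be the Weierstrass data of its Jacobian.
\begin{enumerate}
\item[(a)] The line bundle $\lambda_0$ extends to a line bundle $\lambda$ on $\cC$. The modules $H^0(\cC,\lambda^4)$ and $H^0(\cC,\lambda^6)$ are free and commute with base change.
\item[(b)] Every extension of $(g_2,g_3)$ to $\cC$ comes from an extension $(\cX,H)\to\cC$ of $(\cX_0,H_0)$.
\item[(c)] The geometric generic fiber of $(\cX,H)$ over $A$ satisfies conditions \textup{(2)} and \textup{(3)} of Definition \ref{def:block}. Its height and its value of $H^2$ are the sums of those of the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
We use proper base change and Grothendieck's existence theorem for proper Deligne--Mumford stacks; see \cite{AV02,Ols05}.

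(a) The line bundle extends because $H^2(\cC_0,\cO)=0$. Its square descends to the coarse curve and has positive degree on each component. Hence $H^1(\cC_0,\lambda_0^4)=H^1(\cC_0,\lambda_0^6)=0$.

(b) Let $W\to\cC$ be the Weierstrass family defined by the extension, with section $\sigma$ and smooth locus $G$. Multiplication by $d$ on $G$ is \'etale and surjective, so $G[d]$ is an \'etale group scheme over $\cC$. The smooth points $x$ of the fibers of $\cX_0\to\cC_0$ with $\cO(dx)\simeq H_0$ on the fiber form a $G[d]$-torsor $P_0$, and $\cX_0$ is the twist of $W_0$ by $P_0$. By proper base change,
\[
H^1(\cC,G[d])\simeq H^1(\cC_0,G[d]).
\]
So $P_0$ extends to a torsor $P$ on $\cC$. Let $\cX$ be the twist of $W$ by $P$.

The class of $\cO(d\sigma)$ in $\Pic_{W/\cC}$ is invariant under $G[d]$. It therefore defines a section of $\Pic_{\cX/\cC}$ extending the class of $H_0$. The line bundles representing this section form a $\mathbb{G}_m$-gerbe over $\cC$, which $H_0$ trivializes over $\cC_0$. Since $H^2(\cC_0,\cO)=0$, the trivialization lifts to all infinitesimal neighborhoods. The existence theorem gives $H$.

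(c) Degrees and intersection numbers are constant in flat proper families, which gives the last assertion.

Choose a $\bQ$-line bundle $M$ on $\cC$ whose degree on the component carrying the block $(\cX_i,H_i)$ is $H_i^2/2d^2$. A rational combination of sections of $\cC$ will do. Then $\frac1dH-f^*M$ restricts to $N_0$ on each block, so it is nef on $\cX_0$. It is therefore nef on the geometric generic fiber, where it again equals $N_0$.

Finally, suppose that condition (2) fails on the geometric generic fiber for some $\ell$. After a finite extension of $A$, the scheme of $\ell$-th roots of $H$ in $\Pic_{\cX/\cC}$ has a point over the function field of $\cC$. The local ring of $\cC$ at a generic point of $\cC_0$ is a discrete valuation ring. Over it $\cX$ is smooth, so the scheme of roots is finite. The root thus specializes to a rational point of the Picard scheme of the generic fiber of a block. By Tsen's theorem this point is represented by a line bundle, contradicting condition (2) for that block.
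\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
We first arrange that the marked fibers have the same $j$-invariant. Apply Lemma \ref{lem:deform} to one block, with the constant family of curves. The bundles $\lambda^4$ and $\lambda^6$ are globally generated, so we can extend $(g_2,g_3)$ in such a way that the $j$-invariant at $p$ is a nonconstant power series. The geometric generic fiber is again an $r$-block with the same invariants, since the characters in condition (4) are constant in families. Its marked fiber has transcendental $j$-invariant. By choosing the isomorphism of its ground field with $\bC$, we can make this invariant any prescribed transcendental number. We do this for both blocks, with the same number.

The two marked fibers are now isomorphic together with their line bundles, equivariantly for $\mu_r$. For $r=1$, this holds because any two line bundles of degree $d$ differ by a translation. For $r=2$, choose a fixed point $o$ as origin, taking the distinguished one if $d$ is odd. Then $\mu_2$ acts as $-1$. By condition (4), the bundle $H|_E$ descends to $E/\mu_2\simeq\bP^1$ if $d$ is even, and $H|_E(-o)$ descends if $d$ is odd. In both cases the equivariant line bundle is determined by $d$.

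We can therefore glue the blocks to a family over a twisted nodal curve, and apply Lemma \ref{lem:deform} to a smoothing of that curve. By part (a), the extensions of $(g_2,g_3)$ are Zariski dense in the space of all coefficients on the generic fiber. Choose one that lies in $U$. The geometric generic fiber of $\cX$ is then isomorphic to a smooth Weierstrass surface \'etale locally over $\bP^1$. Hence it is an elliptic surface with irreducible fibers, and part (c) finishes the proof.
\end{proof}

\section{Nef cones of very general twists}\label{sec:nef}

In this section we prove Theorem \ref{thm:nef}. By Proposition \ref{prop:one}, the main task is the following existence statement.

\begin{theorem}\label{thm:examples}
Let $n\geq3$, and let $(n,d,h)$ be a type other than $(3,5,7)$ and $(3,5,9)$. Then there is a pair of this type on which $N_{\tau(n,d,h)}$ is nef.
\end{theorem}

We treat the types with $\tau>0$ or $d\leq2$ directly in \S\ref{subsec:small}. In \S\ref{subsec:K3} we construct blocks from K3 surfaces. The type $(3,3,3)$ needs a separate construction, given in \S\ref{subsec:333}. These pieces are combined in \S\ref{subsec:proof}.

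\subsection{Sections, bisections and trisections}\label{subsec:small}
If $\tau(n,d,h)>0$, the lattice $\bZ H+\bZ F$ contains a class $B$ with $B\cdot F=d$ and $B^2=-e$, where
\begin{equation}\label{eq:exceptional}
(d,e)=(1,n),\qquad (d,e)=(2,2),\qquad\text{or}\qquad (d,e)=(3,1)\ \text{ and }\ n=3 .
\end{equation}
In each case $\tau=e/d^2$, and $N_\tau=\frac1d B+\frac{e}{d^2}F$ is orthogonal to $B$.

\begin{lemma}\label{lem:effective}
Let $X$ be a compact K\"ahler surface with $\chi(\cO_X)=n$ and $K_X=(n-2)F$, where $F$ is nef. Then every line bundle $B$ with invariants as in \eqref{eq:exceptional} is effective.
\end{lemma}

\begin{proof}
In all three cases $\chi(B)=n-\frac12\bigl(e+(n-2)d\bigr)=1$. Moreover $h^2(B)=h^0(K_X-B)=0$, because $(K_X-B)\cdot F<0$.
\end{proof}

\begin{lemma}\label{lem:small}
Theorem \ref{thm:examples} holds for $d\leq2$ and for the type $(3,3,5)$.
\end{lemma}

\begin{proof}
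It suffices to find a pair in which $H$ is an irreducible curve with $H^2=-\tau d^2$. Indeed, $N_\tau=\frac1dH+\tau F$ then has degree zero on this curve and nonnegative degree on all others. For $d=1$, take a Weierstrass surface with its section.

For $d=2$, let $k\in\{0,1\}$. On the Hirzebruch surface $\bF_k$, let $\mathfrak s$ be a section of square $-k$ and $\mathfrak f$ a fiber. Let $X$ be the double cover branched along a general curve in the very ample system $|4\mathfrak s+(2n+2k)\mathfrak f|$. Squares have codimension two among binary quartics, so all fibers are integral. We have $K_X=(n-2)F$, so the height is $n$. The preimage $H$ of $\mathfrak s$ has $H^2=-2k$, and it is irreducible because it has $2n-2k>0$ simple branch points. If $H$ were divisible by $2$ on the generic fiber, that fiber would have a rational ramification point. This is impossible, as the branch curve is irreducible.

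For the type $(3,3,5)$, let $\xi$ be the tautological class of the $\bP^2$-bundle over $\bP^1$ on which $\cO(\xi)$ has direct image $\cO\oplus\cO(-1)^{2}$. Let $X$ be a general member of the very ample system $|3\xi+5F|$, and put $H=\xi|_X$. Reducible cubics have codimension two, so all fibers are integral. We have $K_X=F$ and $H^2=-6+5=-1$, and the Lefschetz theorem gives primitivity. The unique member of $|\xi|$ is isomorphic to $\bP^1\times\bP^1$, and it meets $X$ in an irreducible curve by Bertini's theorem.
\end{proof}

\subsection{Blocks from K3 surfaces}\label{subsec:K3}
We use three standard facts. Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mor84}. Up to sign and reflections in $(-2)$-classes, a primitive isotropic class is the fiber class of a genus one fibration. A class in the closed positive cone is nef unless it is negative on some $(-2)$-curve. For the last two facts see \cite[Chapters 2 and 8]{Huy16}.

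\begin{lemma}\label{lem:K3}
If $b\not\equiv-1\pmod d$, there is a pair of type $(2,d,2b)$ on which $N_0$ is nef.
\end{lemma}

\begin{proof}
Take a K3 surface with Picard lattice $\bZ H\oplus\bZ F$, where $H^2=2b$, $H\cdot F=d$ and $F$ is a fiber class. If $(mH+jF)^2=-2$, then $m(mb+jd)=-1$, which forces $b\equiv-1\pmod d$. So there are no $(-2)$-curves. Hence all fibers are irreducible and $N_0$ is nef.
\end{proof}

Let $s\in\{0,1\}$ be the parity of $d$. Call an integer $b$ \emph{admissible} if
\[
\begin{cases}
b\not\equiv -1 \pmod d & \text{when $d$ is even,}\\
b,\ 2b,\ 3b\not\equiv-1\pmod d & \text{when $d$ is odd.}
\end{cases}
\]

\begin{prop}\label{prop:half}
For every admissible $b$ there is a $2$-block of degree $d$ and height $3/2$ with $H^2=2b+s/2$.
\end{prop}

\begin{proof}
\textit{Step 1: the K3 surface.} Consider the even lattice with basis $c,e_1,\dots,e_4,D$ and products
\[
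c^2=e_i^2=-2,\quad c\cdot e_i=1,\quad D^2=2b,\quad D\cdot c=\frac{d-s}{2},\quad D\cdot e_1=s,
\]
all other products being zero. The class $F=2c+e_1+\dots+e_4$ is primitive and isotropic, and $D\cdot F=d$. The lattice $F^\perp$ is spanned by $c$ and the $e_i$, and $F^\perp/\bZ F$ is the root lattice $D_4$. So the signature is $(1,5)$.

Let $S$ be a K3 surface with this Picard lattice on which $F$ is a fiber class. The fibration has exactly one reducible fiber, of type $I_0^*$, say over $p$. Its components form a basis of the affine root system in $F^\perp$, and so do $c,e_1,\dots,e_4$. Both bases have null root $F$. After applying reflections that fix $F$, we may assume that they coincide.

\smallskip
\textit{Step 2: the block.} Let $S\to\overline S$ be the contraction of $e_1,\dots,e_4$. Near $p$, the surface $\overline S$ is the quotient of a smooth genus one fibration, over the double cover of a disc branched at $p$, by an involution with four fixed points. Hence $\overline S$ is the coarse space of a smooth stack $\cX$, fibered in integral curves over the square root stack of $\bP^1$ at $p$. The singular fibers of $\cX$ have total Euler number $24-6=18$, so the height is $18/12=3/2$.

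The image of $D$ is a Weil divisor class on $\overline S$, and defines a line bundle $H$ on $\cX$. At the $i$-th fixed point, $\mu_2$ acts on $H$ by $(-1)^{D\cdot e_i}$. This gives condition (4). The Picard group of the generic fiber is generated by $D$, which gives condition (2).

For a class $C$ on $S$, write
\[
\overline C=C+\tfrac12\textstyle\sum_i(C\cdot e_i)\,e_i
\]
for its projection to the orthogonal complement of the $e_i$. Then $H^2=\overline D^{\,2}=2b+s/2$.

\smallskip
\textit{Step 3: nefness.} The pullback of $N_0$ to $S$ is the isotropic class of fiber degree one in $\bR\overline D+\bR F$. It lies in the closed positive cone, and it is nonnegative on $c$ and on the $e_i$. If it is not nef, it is therefore negative on a $(-2)$-curve
\[
C=mD+jc+\textstyle\sum_i k_ie_i,\qquad m\geq1 .
\]
Since $\overline c=F/2$, we have $\overline C=m\overline D+\frac j2F=md\,N_0+(N_0\cdot C)F$. Thus $\overline C^{\,2}<0$. Put $\nu=\sum_i(C\cdot e_i)^2$. Computing $2\overline C^{\,2}$ in two ways gives
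\begin{equation}\label{eq:root}
m\bigl(m(4b+s)+2jd\bigr)=\nu-4,\qquad \nu\leq3 .
\end{equation}
Moreover $C\cdot e_1\equiv ms+j$ and $C\cdot e_i\equiv j$ modulo $2$ for $i\geq2$.

Suppose that $d$ is even. All four numbers $C\cdot e_i$ have the parity of $j$, so $j$ is even and $\nu=0$. Equation \eqref{eq:root} becomes $m(mb+\frac j2d)=-1$, and so $b\equiv-1\pmod d$.

Suppose that $d$ is odd. There are three cases, with all congruences taken modulo $d$.
\begin{itemize}
\item If $j$ is odd, then $\nu=3$. So $m=1$ and $4b+1\equiv-1$, that is, $2b\equiv-1$.
\item If $j$ and $m$ are even, then $\nu=0$. Both factors in \eqref{eq:root} are even, so $m=2$ and $2(4b+1)\equiv-2$. Again $2b\equiv-1$.
\item If $j$ is even and $m$ is odd, then $\nu=1$. Either $m=1$ and $4b+1\equiv-3$, or $m=3$ and $3(4b+1)\equiv-1$. So $b\equiv-1$ or $3b\equiv-1$.
\end{itemize}
Each case contradicts admissibility, so condition (3) holds.
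\end{proof}

\subsection{Divisors of bidegree $(3,3)$}\label{subsec:333}
For the type $(3,3,3)$ we specialize to a surface containing an irreducible curve of square zero.

\begin{lemma}\label{lem:333}
There is a pair of type $(3,3,3)$ on which $N_0$ is nef.
\end{lemma}

\begin{proof}
On a divisor of bidegree $(3,3)$ in $\bP^2\times\bP^1$, let $H$ and $F$ be the two hyperplane classes, so that $H^2=H\cdot F=3$. A general such divisor is smooth, with integral fibers and canonical class $F$. By the Lefschetz theorem it is a pair of type $(3,3,3)$, and $6N_0=2H-F$. It suffices to find one divisor $X_0$, possibly singular, on which $2H-F$ is nef, since the same then holds for a very general divisor.

Use coordinates $[x:y:z]$ and $t$. Put
\[
f_0=y^3,\qquad f_1=x^2z-xy^2,\qquad f_2=-x^2y,
\]
so that $xf_0+yf_1+zf_2=0$. Let $f_3$ be a general cubic, and define $X_0$ by
\[
P=f_0+tf_1+t^2f_2+t^3f_3=0 .
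\]
The four cubics have no common zero. So $X_0\to\bP^2$ is finite, and $H$ is ample on $X_0$.

Let $\kappa=yf_0+zf_1$, and let $Q=t\kappa+zf_0$, a form of bidegree $(4,1)$. The linear relation among $f_0,f_1,f_2$ gives two identities:
\begin{align}
(xt^2+yt+z)\,P&\equiv Q \pmod{t^3},\label{eq:first}\\
\kappa^3\,P\big|_{t=-zf_0/\kappa}&=f_0^3\,\bigl((y^2-xz)\kappa-z^3f_3\bigr).\label{eq:second}
\end{align}
Let $Z\subset\bP^2$ be the sextic defined by the last factor in \eqref{eq:second}. Since $z$ does not divide $(y^2-xz)\kappa$ and $f_3$ is general, $Z$ is integral by Bertini's theorem.

Every component of $X_0$ dominates $\bP^2$, so by \eqref{eq:second} the form $Q$ vanishes on none of them. By \eqref{eq:first}, its divisor on $X_0$ is $3F_0+C$, where $F_0$ is the fiber $t=0$ and $C$ is an effective Cartier divisor of class $4H-2F$. By \eqref{eq:second} again, $C$ contains the graph of $t=-zf_0/\kappa$ over $Z$. This graph has $H$-degree $6=H\cdot C$. As $H$ is ample, $C$ has no other component. Thus $C$ is irreducible with $C^2=0$, and so it is nef.
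\end{proof}

\subsection{Proofs of Theorems \ref{thm:examples} and \ref{thm:nef}}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By Lemma \ref{lem:small} we may fix $d\geq3$. Let $R_n\subset\bZ/2d\bZ$ be the set of the $d$ residues congruent to $nd$ modulo $2$. Let $S_n\subseteq R_n$ consist of those $h$ for which $N_0$ is nef on some pair of type $(n,d,h)$. By Lemma \ref{lem:K3}, the set $S_2$ misses at most one element of $R_2$.

\smallskip
\noindent\textit{Height three.} Let $\Sigma\subseteq\bZ/d\bZ$ be the set of admissible residues. Proposition \ref{prop:half} and Theorem \ref{thm:gluing} with $r=2$ give
\[
S_3\supseteq\{\,2(b_1+b_2)+s\ :\ b_1,b_2\in\Sigma\,\}.
\]
If $d$ is even then $|\Sigma|=d-1$, and if $d$ is odd then $|\Sigma|\geq d-3$. So $|\Sigma|>d/2$ for $d\neq3,5$. For these $d$ we get $\Sigma+\Sigma=\bZ/d\bZ$, and hence $S_3=R_3$.

For $d=5$ we have $\Sigma=\{0,1\}$, so $S_3\supseteq\{1,3,5\}$. For $d=3$ we have $\Sigma=\{0\}$, so $1\in S_3$. Lemma \ref{lem:333} gives $3\in S_3$, and Lemma \ref{lem:small} covers the type $(3,3,5)$. This proves the theorem for $n=3$, and shows that $|S_3|\geq2$ for every $d\geq3$.

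\smallskip
\noindent\textit{Height at least four.} Theorem \ref{thm:gluing} with $r=1$ gives $S_{n+2}\supseteq S_n+S_2$. If $h_1\neq h_2$ lie in $S_n$, then $h_1+S_2$ and $h_2+S_2$ together cover $R_{n+2}$. Both $S_2$ and $S_3$ have at least two elements. By induction, $S_n=R_n$ for all $n\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Write $J=J_u$ and $X=X_{u,v/d}$. There are countably many choices of $v/d$, so for very general $u$ Lemma \ref{lem:picard} and Proposition \ref{prop:one} apply to all of them at once. Hence $\Pic X=\bZ H\oplus\bZ F$, and $N_\tau$ is nef by Theorem \ref{thm:examples}.

The class $N_\tau$ is not ample. If $\tau=0$ it has square zero, and if $\tau>0$ it is orthogonal to the effective class $B$ of Lemma \ref{lem:effective}. The class $F$ is also nef and not ample. So $N_\tau$ and $F$ span the nef cone, and the ample classes are the positive multiples of the classes $N_t=N_\tau+\frac{t-\tau}{2}F$ with $t>\tau$. If $\tau=0$ the nef cone is self-dual, so every curve has nonnegative square.
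\end{proof}

\begin{remark}\label{rem:open}
For $d=5$, the sums of two admissible residues miss $3$ and $4$. This is the only reason for excluding the types $(3,5,7)$ and $(3,5,9)$. Riemann--Roch forces no negative curve in these two cases, but we have not proved that none exists.
\end{remark}

\section{K\"ahler classes on \texorpdfstring{$E(n)$}{E(n)}}\label{sec:kahler}

In this section we deduce Theorem \ref{thm:kahler}. We need two results on compact K\"ahler surfaces.

\begin{theorem}[\cite{Bru96,FM97}]\label{thm:SW}
Let $\varphi\colon X\to X'$ be an orientation-preserving diffeomorphism of compact K\"ahler surfaces, where $X'$ is minimal with $p_g>0$. Then $X$ is minimal, and $\varphi^*K_{X'}=\pm K_X$ in $H^2(X,\bQ)$.
\end{theorem}

\begin{theorem}[\cite{Buc99,Lam99}]\label{thm:NM}
A real $(1,1)$-class $\omega$ on a compact K\"ahler surface is a K\"ahler class if $\omega^2>0$, if $\omega$ is positive on every curve, and if $\omega$ pairs positively with some K\"ahler class.
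\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
\textit{Necessity.} Let $X$ be a complex structure on $E(n)$ for which $\omega$ is K\"ahler. The Euler number and the signature give $\chi(\cO_X)=n$, so $p_g=n-1>0$. The statement is unchanged if $F$ is replaced by $-F$. By Theorem \ref{thm:SW} we may therefore assume that $K_X=(n-2)F$, and this class is nef. It is also effective and nonzero, so $\omega\cdot F>0$. As $\omega^2>0$, we are done if $\tau(\omega)=0$.

If $\tau(\omega)>0$, write $\omega=xB+yF$ with $B$ as in \eqref{eq:exceptional}. Then $x>0$, and $B$ has type $(1,1)$ because $\omega$ and $F$ do. By Lemma \ref{lem:effective} the class $B$ is effective. Hence
\[
\omega^2-\tau(\omega)(\omega\cdot F)^2=2x(-ex+dy)=2x\,(\omega\cdot B)>0 .
\]

\smallskip
\textit{Sufficiency.} Conjugating the complex structure preserves the orientation and changes the sign of K\"ahler classes. So we may assume that $\omega\cdot F>0$, and write
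\[
\omega=x(\sigma+\alpha)+yF,\qquad x>0,\quad \alpha\in\Lambda_\bR .
\]
Let $X=X_{u,\alpha}$ for a very general $u$. The identification of $H^2(X,\bZ)$ with $H^2(E(n),\bZ)$ comes from parallel transport in smooth families, so it is induced by an orientation-preserving diffeomorphism. By Lemma \ref{lem:periods}, the class $\omega$ has type $(1,1)$ on $X$.

If $\alpha\in\Lambda_\bQ$, then $\omega\in\Pic(X)_\bR$. It is ample by Theorem \ref{thm:nef}, and hence K\"ahler.

If $\alpha\notin\Lambda_\bQ$, then $\Pic X=\bZ F$ by Lemma \ref{lem:picard}. Every irreducible curve on $X$ is then a fiber, so $\omega$ is positive on every curve. Both $\omega$ and any K\"ahler class of $X$ have positive square and pair positively with the isotropic class $F$. By the Hodge index theorem they pair positively with each other. Theorem \ref{thm:NM} shows that $\omega$ is K\"ahler.
\end{proof}

\end{document}
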